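\documentclass[12pt]{article}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sB}{\mathsf B}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Gaussian Feedback Capacity for Individual Noise Sequences: Convexity and Universal Coding}
\author{Claude}
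\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the feedback capacity of a colored Gaussian channel can be attained without any probabilistic model of the noise. For each power constraint we construct one rate-adaptive feedback scheme which, on every individual real noise sequence, has vanishing error probability and asymptotically communicates at the Gaussian feedback capacity of the empirical spectrum of that sequence. No scheme guarantees a larger rate at any spectrum. In particular, a single scheme achieves the feedback capacity of all stationary Gaussian channels, rational or not. The main analytic step is a proof, by complex interpolation, of the Chen--Yanagi conjecture that the Cover--Pombra feedback capacity is convex in the noise covariance. When the empirical spectrum is known in advance, we show that the same rate is achieved by a deterministic code with zero error. Finally, we determine the feedback capacity of the arbitrarily varying channel with colored Gaussian noise, and show that feedback improves on the random-coding value exactly when the jammer is too weak to whiten the noise.
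\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns the real additive channel
\begin{equation}\label{eq:channel}
 y_t=x_t+z_t,\qquad t=1,\ldots,n,
\end{equation}
in which the encoder sees the earlier outputs $y^{t-1}$ before it chooses $x_t$ and has average power at most $P>0$. When the noise is stationary Gaussian with spectral density $S$, we write $\CFB(P;S)$ for the feedback capacity. All rates are in nats.

Cover and Pombra \cite{CP} expressed $\CFB(P;S)$ as a limit of finite-dimensional problems, and Kim \cite{Kim} converted the limit into a variational problem. Kim's further reduction to a single feedback filter had a gap \cite{DO}. It was closed for rational spectra by Fay and Sabag \cite{FS}, who also gave an optimal Schalkwijk--Kailath (SK) code, and for all spectra satisfying the Paley--Wiener condition by Su, Xu, and Han \cite{SXH}. The latter authors ask for explicit capacity-achieving schemes for nonrational spectra \cite[Section 6]{SXH}.

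In all of this work the noise law is known, and the code is tuned to it. The tuning is essential to the feedback gain, which comes from correlating the input with the predictable part of the noise. We ask whether the gain survives when the noise is an arbitrary unknown sequence, which need not be Gaussian, stationary, or random at all. It survives in full. We prove the following.
\begin{enumerate}
\item[1)] \emph{Convexity (Section~\ref{sec:convex}):} The Cover--Pombra capacity is jointly convex in the noise covariance and the logarithm of the power (Theorem~\ref{thm:convex}). This settles a conjecture of Chen and Yanagi \cite{CY}.
\item[2)] \emph{Zero-error coding for a known spectrum (Section~\ref{sec:zero}):} An explicit deterministic code achieves the Gaussian feedback capacity with no errors on all noise sequences whose empirical spectrum is close to a given one (Theorem~\ref{thm:zero}). It also answers the question of \cite{SXH} for every Paley--Wiener spectrum (Corollary~\ref{co:gauss}).
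\item[3)] \emph{Universal coding (Section~\ref{sec:universal}):} One scheme, depending only on $n$ and $P$, achieves the Gaussian feedback capacity of the empirical spectrum of every individual noise sequence, and this rate cannot be improved (Theorem~\ref{thm:main}). This is our main result.
\end{enumerate}
As an application, Section~\ref{sec:avc} finds the feedback capacity of a colored Gaussian channel with a power-limited jammer (Theorem~\ref{thm:avc}).

Feedback coding for individual noise sequences goes back to Shayevitz and Feder \cite{SF} and Eswaran et al.\ \cite{ESSG}, who treated finite alphabets. Modulo-additive noise with memory was studied in \cite{LFmod,MW}. The closest results for real alphabets are due to Lomnitz and Feder. They attain a rate determined by the empirical input--output correlation \cite{LF}, and they obtain the white-noise relation $R=\frac12\log(1+\mathrm{SNR})$ with a variable-power SK scheme \cite{LFpower}. In these works feedback serves to adapt to the channel, and on stationary noise the target rate is at most the capacity without feedback. Our target is larger for every nonwhite spectrum of finite capacity. For example, for $S(\zeta)=|1+\zeta|^2$ and $P=2$, the white-noise formula gives $0.35$, water-filling gives $0.69$, and the feedback capacity \cite{KimMA} is $0.93$. The sources of the individual techniques are credited in Remarks~\ref{rem:CY}, \ref{rem:SK}, and \ref{rem:learning}.

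Sections~\ref{sub:model} and~\ref{sub:prelim} fix the model and collect the known results that we use. Section~\ref{sec:conclusion} lists what remains open, and two lemmas needed for the main theorem are proved in Appendices~\ref{app:minorant} and~\ref{app:blocks}.

\subsection{Channel Model and Empirical Spectra}\label{sub:model}
Let $\mu$ be normalized Lebesgue measure on the unit circle $\T$. A \emph{spectrum} is a finite nonnegative Borel measure on $\T$ that is invariant under complex conjugation. The set $\cM$ of spectra carries the weak-star topology, which is the topology of convergence of all moments $m_i(\nu)=\int\zeta^i\,d\nu$. The sets $\{\nu:\nu(\T)\le N\}$ are compact, and neighborhoods are taken to be open. The \emph{empirical spectrum} of $z\in\R^n$ is
\[
 d\nu_z=\frac1n\Big|\sum_{t=1}^nz_t\zeta^t\Big|^2d\mu,\qquad\text{so that}\qquad m_i(\nu_z)=\frac1n\sum_{t=1}^{n-i}z_tz_{t+i}\quad(i\ge0).
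\]
Thus $\nu_z$ is close to $\nu$ when sufficiently many sample autocorrelations of $z$ are close to the moments of $\nu$.

Let $\cB$ be the set of real polynomials $B$ with $B(0)=0$. Define
\begin{gather}
 \cR(B)=\int_\T\log|1+B|\,d\mu,\qquad \cP(B,\nu)=\int_\T|B|^2\,d\nu,\nonumber\\
 \Gamma(\nu)=\sup\{\cR(B):B\in\cB,\ \cP(B,\nu)<P\}\in[0,\infty].\label{eq:Gamma}
\end{gather}
Proposition~\ref{pr:Gamma} will identify $\Gamma(\nu)$ as the Gaussian feedback capacity of the spectrum $\nu$.

The message is an infinite bit string $W$. A \emph{scheme} of length $n$ has an encoder $x_t=f_t(W,U,y^{t-1})$, where $U$ is uniform on $[0,1)$ and private to the encoder, and a deterministic decoder that maps $y^n$ to a finite bit string $\widehat W$. We require
\begin{equation}\label{eq:power}
 \|x\|^2\le nP\qquad\text{for every $W$, $U$, and $z\in\R^n$.}
\end{equation}
Any encoder can be made to satisfy \eqref{eq:power} by falling silent just before it would exceed the budget. An \emph{error} occurs if $\widehat W$ is not a prefix of $W$. The \emph{rate} is $|\widehat W|(\log2)/n$. The sequence $z$ is fixed and unknown to both terminals, and probabilities refer to $U$.

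\begin{definition}\label{def:achieve}
A sequence of schemes \emph{achieves rate $R$ at $\nu\in\cM$} if $\nu$ has a neighborhood $\cU$ such that
\[
 \lim_{n\to\infty}\ \sup_{W}\ \sup_{z\in\R^n:\,\nu_z\in\cU}\Pr\{\text{an error occurs, or the rate is less than }R\}=0 .
\]
\end{definition}

\subsection{Preliminaries}\label{sub:prelim}
A \emph{Paley--Wiener density} is an even function $S\ge0$ with $S,\log S\in L^1(\mu)$. Its $n\times n$ Toeplitz matrix is $T_n(S)$. We use Szeg\H o's inequality $\det T_n(S)\ge\exp(n\int\log S\,d\mu)$ \cite[Chapter 2]{Simon}.

Let $K\succ0$ be a real $n\times n$ matrix. A \emph{pair} $(V,\sB)$ consists of two $n\times n$ matrices, with $\sB$ strictly lower triangular. It is \emph{feasible for $(P,K)$} if $\tr(VV^*+\sB K\sB^*)\le nP$. Put
\[
 \Phi_K(V,\sB)=\frac{\det\big(VV^*+(I+\sB)K(I+\sB)^*\big)}{\det K},\qquad
 C_n(P;K)=\max\frac1{2n}\log\Phi_K(V,\sB),
\]
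where the maximum is over real feasible pairs.

\begin{lem}[\cite{CP,Kim,SXH}]\label{lem:known}
Let $S$ be a Paley--Wiener density.
\begin{enumerate}[(i)]
\item $\CFB(P;S)=\lim_{n\to\infty}C_n(P;T_n(S))$ \cite{CP,Kim}.
\item $\CFB(P;S)$ is the supremum of $\frac12\int\log(S_Y/S)\,d\mu$, where $S_Y=S_V+|1+B|^2S$, over even $S_V\ge0$ and real strictly causal $B\in\mathcal H^2$ with $\int(S_V+|B|^2S)\,d\mu\le P$. At a maximizer, the Fourier coefficients of negative index of $S_Y-(1+B)S$ vanish \cite[Theorem 3.2, Proposition 4.2]{Kim}.
\item $\CFB(P;S)=\sup\{\cR(B):B\in\cB,\ \cP(B,S\mu)\le P\}$ \cite[Theorem 3.1]{SXH}.
\end{enumerate}
\end{lem}

Taking $S_V=P$ and $B=0$ in (ii) and using Jensen's inequality, we get
\begin{equation}\label{eq:flat}
 \CFB(P;S)\ge\frac12\int\log\Big(1+\frac PS\Big)d\mu\ge\frac12\log\Big(1+\frac P{\int S\,d\mu}\Big).
\end{equation}
We also need two elementary facts.

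\begin{lem}\label{lem:lsc}
We have $\cR\ge0$ on $\cB$. If $B_m,B\in\cB$ and $B_m\to B$ locally uniformly in the open unit disk, then $\liminf_m\cR(B_m)\ge\cR(B)$.
\end{lem}
\begin{proof}
By Jensen's formula, $\int\log|1+B(\rho\zeta)|\,d\mu=\sum_a\log^+(\rho/|a|)$, the sum being over the zeros of $1+B$. This is nonnegative, continuous, and nondecreasing in $\rho$. If $\rho<1$ and $1+B$ has no zero of modulus $\rho$, then
\[
 \cR(B_m)\ge\int\log|1+B_m(\rho\zeta)|\,d\mu\longrightarrow\int\log|1+B(\rho\zeta)|\,d\mu .
\]
Let $\rho\uparrow1$.
\end{proof}

\begin{lem}\label{lem:add}
Let $Z\in\R^n$ be a segment of a zero-mean stationary Gaussian process with density $S$, and fix $\Lambda<\infty$. As $n\to\infty$, each moment of $\nu_{Z+s}-S\mu-\nu_s$ tends to zero in probability, uniformly over $s\in\R^n$ with $\|s\|^2\le n\Lambda$.
\end{lem}
\begin{proof}
The process is ergodic, so $\nu_Z\to S\mu$ almost surely. Each cross term $n^{-1}\sum_tZ_ts_{t\pm i}$ has mean zero and variance at most $\Lambda\|T_n(S)\|/n$. This tends to zero, because $\|T_n(S)\|\le M+n\int_{\{S>M\}}S\,d\mu$ for every $M$.
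\end{proof}

\section{Convexity in the Noise Covariance}\label{sec:convex}
For a fixed pair, $\log\Phi_K$ is convex in $K$. However, the power of the pair also depends on $K$, so a pair that is feasible for an average of two covariances may be infeasible for one of them. We restore feasibility by multiplying the whole input by a scalar $u$. The rate is subharmonic in $u$ when $u$ is complex, and complex inputs turn out to be no better than real ones.

\begin{thm}\label{thm:convex}
For real $K_0,K_1\succ0$, for $P_0,P_1>0$, and for $0<\alpha<1$,
\[
 C_n\big(P_0^{1-\alpha}P_1^{\alpha};\,(1-\alpha)K_0+\alpha K_1\big)\le(1-\alpha)\,C_n(P_0;K_0)+\alpha\,C_n(P_1;K_1).
\]
In particular, $C_n(P;K)$ is convex in $K$, and $\CFB(P;S)$ is convex on the set of Paley--Wiener densities.
\end{thm}

\subsection{Complex Pairs and Proof of Theorem~\ref{thm:convex}}
\begin{lem}\label{lem:complex}
If $K\succ0$ is real and the complex pair $(V,\sB)$ is feasible for $(P,K)$, then $\Phi_K(V,\sB)\le e^{2nC_n(P;K)}$.
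\end{lem}
\begin{proof}
Write $\sB=\sB_1+\mathrm i\sB_2$ with real $\sB_1,\sB_2$. Choose a real $V_1$ with
\[
 V_1V_1^{\mathsf T}=\re(VV^*)+\sB_2K\sB_2^{\mathsf T}\succeq0 ,
\]
where the real part is taken entrywise. The real pair $(V_1,\sB_1)$ has the same power as $(V,\sB)$. If $K_Y=VV^*+(I+\sB)K(I+\sB)^*$, then
\[
 V_1V_1^{\mathsf T}+(I+\sB_1)K(I+\sB_1)^{\mathsf T}=\tfrac12(K_Y+\overline{K_Y}).
\]
By the concavity of $\log\det$, the determinant of this matrix is at least $\det K_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Since $\det(I+\sB)=1$, every factorization $K=AA^*$ with $A$ square gives
\begin{equation}\label{eq:Phi}
 \Phi_K(V,\sB)=\det(I+MM^*),\qquad M=A^{-1}(I+\sB)^{-1}V .
\end{equation}
This equals $\det(I+\widetilde V^*K^{-1}\widetilde V)$ with $\widetilde V=(I+\sB)^{-1}V$, so it is nonincreasing in $K$.

Let $K=(1-\alpha)K_0+\alpha K_1$ and $P=P_0^{1-\alpha}P_1^\alpha$. Let $(V,\sB)$ be a real feasible pair for $(P,K)$. We may assume that it is not $(0,0)$, whose rate is zero. Then
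\[
 p_j=\tfrac1n\tr(VV^{\mathsf T}+\sB K_j\sB^{\mathsf T})>0\quad(j=0,1),\qquad
 \kappa=\frac{p_0^{1-\alpha}p_1^\alpha}{P}\le\frac{(1-\alpha)p_0+\alpha p_1}{P}\le1 .
\]
Write $K_0=HH^{\mathsf T}$ and $K_1=HDH^{\mathsf T}$, with $H$ real and $D$ positive diagonal. On the strip $0\le\re w\le1$, define
\[
 A(w)=HD^{w/2},\qquad u(w)=\Big(\frac{p_0P_1}{p_1P_0}\Big)^{(w-\alpha)/2},
\]
\[
 M(w)=A(w)^{-1}\big(I+u(w)\sB\big)^{-1}u(w)V .
\]
Because $\sB$ is nilpotent, $(I+u\sB)^{-1}$ is a polynomial in $u$. Hence $M$ is entire and bounded on the strip. Let $\Psi(w)$ be the vector of all $n\times n$ minors of the $n\times2n$ matrix $[\,I\ \ M(w)\,]$. By the Cauchy--Binet formula and \eqref{eq:Phi},
\[
 \|\Psi(w)\|^2=\det\big(I+M(w)M(w)^*\big)=\Phi_{HD^{\re w}H^{\mathsf T}}\big(u(w)V,\,u(w)\sB\big).
\]

On the line $\re w=j\in\{0,1\}$, we have $HD^jH^{\mathsf T}=K_j$ and $|u(w)|^2p_j=\kappa P_j\le P_j$. The complex pair $(u(w)V,u(w)\sB)$ is therefore feasible for $(P_j,K_j)$, and Lemma~\ref{lem:complex} gives
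\[
 \|\Psi(w)\|^2\le e^{2nC_n(P_j;K_j)}\qquad(\re w=j).
\]
At $w=\alpha$, we have $u(\alpha)=1$ and $D^\alpha\preceq(1-\alpha)I+\alpha D$. Thus $HD^\alpha H^{\mathsf T}\preceq K$, and $\|\Psi(\alpha)\|^2\ge\Phi_K(V,\sB)$.

Hadamard's three-lines theorem \cite[Theorem 12.8]{Rudin}, applied to the function $w\mapsto\Psi(\alpha)^*\Psi(w)/\|\Psi(\alpha)\|$, now yields
\[
 \Phi_K(V,\sB)\le\exp\big\{2n\big[(1-\alpha)C_n(P_0;K_0)+\alpha C_n(P_1;K_1)\big]\big\}.
\]
Maximizing over $(V,\sB)$ proves the inequality. The assertion about $\CFB$ follows from Lemma~\ref{lem:known}(i), since $T_n(S)$ is linear in $S$.
\end{proof}

\begin{remark}\label{rem:CY}
Chen and Yanagi \cite{CY} proved that the capacity without feedback is convex in $K$. With feedback they proved a weaker ``convex-like'' property, in which the power may be redistributed between $K_0$ and $K_1$, and they conjectured convexity at fixed power. The problem already appears in \cite{YY}. We know of no earlier solution. The use of the three-lines theorem follows the pattern of the Riesz--Thorin argument.
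\end{remark}

\subsection{Extension to Arbitrary Spectra}
Limits of empirical spectra need not have densities, so we must understand $\Gamma$ on all of $\cM$.

\begin{pr}\label{pr:Gamma}
Let $\nu=S\mu+\sigma$, with $\sigma$ singular. Then $\Gamma(\nu)=\CFB(P;S)<\infty$ if $\log S\in L^1(\mu)$, and $\Gamma(\nu)=\infty$ otherwise. Moreover, $\Gamma$ is nonincreasing, lower semicontinuous, and convex on $\cM$.
\end{pr}
\begin{proof}
Monotonicity is clear from \eqref{eq:Gamma}. Each set $\{\nu:\cP(B,\nu)<P\}$ is open, which gives lower semicontinuity.

We first show that $\Gamma(\nu)\ge\Gamma(S\mu)$, so that equality holds. Let $\cP(B,S\mu)<P$, and define
\[
 \varphi(\zeta)=\int_\T\frac{\xi+\zeta}{\xi-\zeta}\,d\sigma(\xi),\qquad
 q_{r,t}(\zeta)=\frac1{1+t\varphi(r\zeta)}\quad(t>0,\ 0<r<1).
\]
Since $\re\varphi\ge0$, the function $q_{r,t}$ is analytic across $\T$ and satisfies $|q_{r,t}|\le1$ there. Its Taylor coefficients are real. A singular measure has infinite symmetric derivative at $\sigma$-almost every point \cite[Theorem 7.15]{Rudin}, and its Poisson integral $\re\varphi$ tends radially to infinity at such points. For fixed $t$, dominated convergence therefore gives $\int|Bq_{r,t}|^2d\sigma\to0$ as $r\uparrow1$.

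Choose $r=r(t)$ so that $\int|Bq_{r,t}|^2d\nu<P$. Then choose a Taylor polynomial $B_t\in\cB$ of $Bq_{r,t}$ that is within $t$ of it on the closed disk and still satisfies $\cP(B_t,\nu)<P$. As $t\downarrow0$, we have $B_t\to B$ locally uniformly in the open disk, because $\varphi(r\zeta)$ is locally bounded uniformly in $r$. By Lemma~\ref{lem:lsc}, $\Gamma(\nu)\ge\cR(B)$, as required.

If $\log S\in L^1$, then $\Gamma(S\mu)=\CFB(P;S)$ by Lemma~\ref{lem:known}(iii). The strict inequality in \eqref{eq:Gamma} makes no difference, as one sees by replacing $B$ with $tB$, letting $t\uparrow1$, and using Lemma~\ref{lem:lsc}. The value is finite because $\int S_Y\,d\mu\le2P+2\int S\,d\mu$ in Lemma~\ref{lem:known}(ii). If $\log S\notin L^1$, then \eqref{eq:flat} gives
\[
 \Gamma(S\mu)\ge\CFB(P;S+\delta)\ge\frac12\int\log\frac{P}{S+\delta}\,d\mu\longrightarrow\infty\qquad(\delta\downarrow0).
\]
Finally, convexity need only be checked between spectra at which $\Gamma$ is finite. There it follows from Theorem~\ref{thm:convex}, since $S$ depends linearly on $\nu$.
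\end{proof}

\section{Zero-Error Coding for a Known Spectrum}\label{sec:zero}
We next turn a polynomial filter into a code whose guarantees hold for each noise sequence separately. The message occupies only the first few inputs, and the rest of the input is filtered noise.

\subsection{The Block Code}
Let $B(\zeta)=\sum_{i=1}^kb_i\zeta^i\in\cB$, where $k\ge1$ and $b_k$ may vanish. Let $L>k$ and $\rho>0$. Let $F$ be the $L\times L$ lower triangular Toeplitz matrix of $1+B$, and let $E$ consist of the first $k$ columns of the $L\times L$ identity. Take the QR factorization $F^{-1}E=Q\Sigma$, in which $Q$ has orthonormal columns and $\Sigma$ is upper triangular with diagonal entries $d_1,\ldots,d_k>0$. The codebook is the grid
\[
 \mathcal V=\prod_{i=1}^k\Big([0,1]\cap\frac{2\rho}{d_i}\mathbb Z\Big).
\]
To send $v\in\mathcal V$, the encoder transmits
\begin{equation}\label{eq:encoder}
 x=Ev+(F-I)z .
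\end{equation}
This is causal, since $F-I$ is strictly lower triangular and feedback reveals $z_t=y_t-x_t$. The decoder computes $Q^{\mathsf T}F^{-1}y$ and solves for $v_k,\ldots,v_1$ by back substitution in $\Sigma$, rounding each coordinate to its grid.

\begin{lem}\label{lem:code}
The code has the following properties.
\begin{enumerate}[(i)]
\item $\log|\mathcal V|\ge(L-k)\cR(B)-k\log(2\rho)$.
\item $\|x\|\le\sqrt k+\sqrt{L\,\cP(B,\nu_z)}$ for all $v\in\mathcal V$ and $z\in\R^L$.
\item Every $v\in\mathcal V$ is decoded correctly whenever $\|z\|<\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $|\mathcal V|\ge\prod_i(d_i/2\rho)$, and $\prod_id_i^2=\det(E^{\mathsf T}(FF^{\mathsf T})^{-1}E)$. Since $\det F=1$, Jacobi's complementary minor identity shows that this determinant is the principal minor of $FF^{\mathsf T}$ on the indices $k+1,\ldots,L$. Each of the corresponding rows of $F$ contains all the coefficients of $1+B$. The minor is therefore $\det T_{L-k}(|1+B|^2)$, which is at least $e^{2(L-k)\cR(B)}$ by Szeg\H o's inequality. This proves (i).

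The vector $(F-I)z$ is an initial segment of the convolution of $(b_i)$ with $z$. By Parseval's identity, the full convolution has squared norm $L\,\cP(B,\nu_z)$. This proves (ii).

Finally, $y=Ev+Fz$, so $Q^{\mathsf T}F^{-1}y=\Sigma v+Q^{\mathsf T}z$. If $\|z\|<\rho$, every entry of $Q^{\mathsf T}z$ is smaller than $\rho$ in absolute value. The possible values of $d_iv_i$ are $2\rho$ apart, so each rounding is correct.
\end{proof}

\begin{thm}\label{thm:zero}
Let $\nu\in\cM$ and $R<\Gamma(\nu)$. There is a neighborhood $\cU$ of $\nu$ with the following property. For all large $n$, some deterministic code with at least $e^{nR}$ messages satisfies \eqref{eq:power} and decodes every message correctly for every $z\in\R^n$ with $\nu_z\in\cU$.
\end{thm}
\begin{proof}
Choose $B\in\cB$ and $P'<P$ with $\cR(B)>R$ and $\cP(B,\nu)<P'$, and choose $N>\nu(\T)$. Let $\cU=\{\nu':\cP(B,\nu')<P',\ \nu'(\T)<N\}$. Apply Lemma~\ref{lem:code} with $L=n$ and $\rho=\sqrt{nN}$.
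\end{proof}

The noise in Theorem~\ref{thm:zero} may be chosen with full knowledge of the message and the inputs. The converse in Theorem~\ref{thm:main} shows that $\Gamma(\nu)$ cannot be increased. Thus Gaussian feedback capacity is also a zero-error capacity, whose definition involves no probability.

\begin{co}\label{co:gauss}
Let the noise be stationary Gaussian with Paley--Wiener density $S$, and let $R<\CFB(P;S)$. For suitable fixed $B\in\cB$ and $\varepsilon>0$ and all large $n$, the code \eqref{eq:encoder} with $L=n$ and $\rho=e^{\varepsilon n}$ has at least $e^{nR}$ messages and expected power at most $P$. Its maximal error probability is doubly exponentially small in $n$.
\end{co}
\begin{proof}
Choose $B$ with $\cP(B,S\mu)<P$ and $\cR(B)>R$, and let $\varepsilon<(\cR(B)-R)/k$. Lemma~\ref{lem:code}(i) gives the number of messages. We have $\E x_t^2=\cP(B,S\mu)$ for $t>k$, and $\E x_t^2$ is bounded for $t\le k$. An error requires $|z_t|\ge e^{\varepsilon n}/\sqrt n$ for some $t\le n$.
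\end{proof}

\subsection{The Limit of Deterministic Codes}
A deterministic code can no longer attain $\Gamma$ once the spectrum is unknown. By \eqref{eq:flat} and Proposition~\ref{pr:Gamma}, $\Gamma(\nu)\ge\frac12\log(1+P/N)$ whenever $\nu(\T)\le N$. The next result therefore shows that the encoder in Section~\ref{sec:universal} has to randomize.

\begin{pr}\label{pr:det}
Let $N>0$. The supremum of the rates of deterministic codes that satisfy \eqref{eq:power} and decode correctly for all $z$ with $\|z\|^2\le nN$ is $\frac12\log^+(P/N)$.
\end{pr}
\begin{proof}
For achievability, use Lemma~\ref{lem:code} with $B=b\zeta$, where $b^2N<P$, and with $L=n$ and $\rho=\sqrt{2nN}$. Here $\cR(B)=\log^+|b|$.

If $P\le N$, the noise $z=-x$ is allowed and makes $y=0$ for every message. Otherwise, let $a=N/P$ and $z_t=-ax_t+g_t$, where the $g_t$ are independent $\mathcal N(0,\gamma)$ variables and $\gamma<(1-a)N$. Since $g_t$ is independent of $x_1,\ldots,x_t$ and of the earlier $g$'s, we have $\E\langle x,g\rangle^2\le\gamma nP$. Hence
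\[
 \|z\|^2\le naN-2a\langle x,g\rangle+\|g\|^2<nN
\]
with probability tending to one. The code thus has vanishing error probability on the white Gaussian channel $y_t=(1-a)x_t+g_t$. Its rate is asymptotically at most $\frac12\log(1+(1-a)^2P/\gamma)$, which tends to $\frac12\log(P/N)$ as $\gamma\uparrow(1-a)N$.
\end{proof}

\begin{remark}\label{rem:SK}
The code \eqref{eq:encoder} is of SK type \cite{SK}. That a filter $B$ supports the rate $\cR(B)$ is the principle behind the constructions of Elia \cite{Elia}, Kim \cite{Kim}, and Fay and Sabag \cite{FS}. Lemma~\ref{lem:code} is a finite-length, noise-by-noise form of it that needs no model for $z$. The noise in the converse of Proposition~\ref{pr:det} is the ``scale and babble'' attack known from channels without feedback; see \cite{ZVJS}.
\end{remark}

\section{Universal Coding for Individual Noise Sequences}\label{sec:universal}
We now remove all knowledge of the noise.

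\begin{thm}\label{thm:main}
For every $P>0$ there is a sequence of schemes, depending only on $P$ and $n$ and satisfying \eqref{eq:power}, with the following properties.
\begin{enumerate}[(i)]
\item For every message and every $z\in\R^n$, the error probability is at most $n2^{-n^{1/4}}$.
\item At every $\nu\in\cM$, the schemes achieve every rate $R<\Gamma(\nu)$.
\end{enumerate}
Conversely, no sequence of schemes achieves a rate $R>\Gamma(\nu)$ at any $\nu\in\cM$.
\end{thm}

If the noise is stationary and ergodic with spectral measure $\nu$, then $\nu_z\to\nu$ almost surely. The schemes therefore achieve the feedback capacity of every stationary Gaussian channel with a Paley--Wiener density, and they achieve the same rate for any ergodic noise with that density.

Learning the spectrum from an initial segment cannot prove the theorem, since the noise may change at any time. Instead, the terminals choose a new filter for each block by playing a repeated game against the noise. The proof has three parts. Lemma~\ref{lem:learner} shows that the average rate, power, and noise moments are close to those of a fictitious play in which each filter is a best response to its noise. Lemma~\ref{lem:minorant}, which rests on Theorem~\ref{thm:convex}, bounds the best-response rate from below by one affine function of the spectrum. Lemma~\ref{lem:blocks} then passes from the spectra of the blocks to the spectrum of the whole sequence.

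\subsection{Construction of the Scheme}
We may assume that $n$ is large; for small $n$ the decoder outputs the empty string. Set
\[
 k=\lceil\sqrt{\log n}\,\rceil,\qquad L=\lfloor\sqrt n\rfloor,\qquad J=\lfloor n/L\rfloor-1,\qquad h=\lceil n^{1/4}\rceil .
\]

\emph{Shared randomness.} The encoder sends $x_1=\sqrt P\,U$. Whatever the value of $z_1$, the fractional part $\Omega$ of $y_1/\sqrt P$ is uniform on $[0,1)$, and both terminals know it. All random choices below are made independently from the digits of $\Omega$. Neither $U$ nor $y_1$ is used in any other way.

\emph{Blocks and truncation.} Draw $\tau$ uniformly from $\{1,\ldots,L\}$, and draw a threshold $A$ uniformly from $\{2^{k+1},2^{k+2},\ldots,2^{2k}\}$. For $1\le j\le J$, block $j$ consists of the times $\tau+(j-1)L+1,\ldots,\tau+jL$, and its noise is $z^{(j)}\in\R^L$. Call the block \emph{heavy} if $\|z^{(j)}\|^2>AL$. Define the truncated noise causally by
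\[
 \tilde z^{(j)}_t=z^{(j)}_t\,\mathbf 1\Big\{\sum_{t'\le t}\big(z^{(j)}_{t'}\big)^2\le AL\Big\}.
\]
Let $c_j\in\R^{k+1}$ be the vector of the moments $m_0,\ldots,m_k$ of $\nu_{\tilde z^{(j)}}$. It lies in the compact convex set
\[
 \mathcal K=\{(m_0(\nu),\ldots,m_k(\nu)):\nu\in\cM,\ \nu(\T)\le4^k\}.
\]

\emph{The game.} Let $\cB_k$ be the finite set of $B\in\cB$ of degree at most $k$ whose coefficients lie in $k^{-1}\mathbb Z\cap[-k,k]$. For $B\in\cB_k$, the power $\cP(B,\nu)$ is a linear function $\cP(B,c)$ of the moment vector $c$ of $\nu$. Define the vector payoff
\[
 r(B,c)=\big(\cR(B),\ \cP(B,c),\ c\big)\in\R^{k+3},
\]
and let $r(\pi,c)$ be its mean when $B$ has distribution $\pi$. Since $|B|\le k^2$ on $\T$,
\begin{equation}\label{eq:G}
 0\le\cR(B)\le\log(1+k^2),\qquad G:=\max_{B\in\cB_k,\,c\in\mathcal K}\|r(B,c)\|=n^{o(1)} .
\end{equation}
For $c\in\mathcal K$, the \emph{best response} $B^*(c)$ maximizes $\cR(B)$ over all $B\in\cB_k$ with $\cP(B,c)\le(1-1/k)P$. The filter $B=0$ always qualifies. Put $r^*(c)=r(B^*(c),c)$. Here and below, ties are broken by a fixed Borel rule.

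\emph{Choice of filters.} Start from $\lambda_0=0\in\R^{k+3}$. Before block $j$, both terminals compute a saddle point $(\pi_j,c_j^*)$ of
\begin{equation}\label{eq:game}
 \max_\pi\ \min_{c\in\mathcal K}\ \langle\lambda_{j-1},r(\pi,c)\rangle .
\end{equation}
A saddle point exists because the payoff is affine in each variable. They draw $B_j$ from $\pi_j$, and they draw $\chi_j\in\{0,1\}$ with $\Pr\{\chi_j=1\}=1/k$. If $\chi_j=1$, the block is a \emph{probe}: the encoder is silent, so both terminals observe $z^{(j)}$ and can compute $c_j$. The update is
\begin{equation}\label{eq:update}
 \lambda_j=\lambda_{j-1}+k\chi_j\Delta_j,\qquad\Delta_j=r^*(c_j^*)-r(\pi_j,c_j).
\end{equation}
It needs $c_j$ only in probes. The two terminals therefore always agree on $B_j$, regardless of decoding errors.

\emph{Transmission.} Let $\mathcal V_j$ be the codebook of Lemma~\ref{lem:code} for $B_j$, $k$, $L$, and $\rho=\sqrt n$, and let $l_j=\lfloor\log_2|\mathcal V_j|\rfloor-h$. If $\chi_j=1$ or $l_j\le0$, the block carries no data and the encoder is silent. Otherwise, label $2^{l_j+h}$ of the codewords by binary strings, and draw a uniformly random affine map $\psi_j:\mathbb F_2^{l_j}\to\mathbb F_2^h$. The encoder takes the next $l_j$ undelivered message bits $w$. It sends the codeword labeled $(w,\psi_j(w))$ by \eqref{eq:encoder}, with $\tilde z^{(j)}$ in place of $z$.

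The decoder \emph{accepts} if its estimate has a label of the form $(\hat w,\psi_j(\hat w))$, and in that case it appends $\hat w$ to $\widehat W$. The encoder learns this decision through feedback, and it regards $w$ as delivered exactly when the decoder accepts.

At times $t\ge2$ outside the blocks, the input is zero. If an input would bring $\sum_{t\ge2}x_t^2$ above $(n-1)P$, the encoder is silent from then on. This \emph{cutoff} guarantees \eqref{eq:power}.

\subsection{Three Lemmas}
\begin{lem}\label{lem:learner}
Let $D=\frac1J\sum_{j=1}^J\big(r^*(c_j^*)-r(B_j,c_j)\big)$. For every $z\in\R^n$, we have $\E\|D\|\le4Gk/\sqrt J$.
\end{lem}
\begin{proof}
Condition on $\tau$ and $A$, so that the $c_j$ are fixed. If $v_j$ is the value of the game \eqref{eq:game}, then
\[
 \langle\lambda_{j-1},r(\pi_j,c_j)\rangle\ge v_j\ge\langle\lambda_{j-1},r(B^*(c_j^*),c_j^*)\rangle .
\]
Thus $\langle\lambda_{j-1},\Delta_j\rangle\le0$. As $\|\Delta_j\|\le2G$, the update \eqref{eq:update} gives $\|\lambda_j\|^2\le\|\lambda_{j-1}\|^2+4G^2k^2$, and hence $\|\lambda_J\|\le2Gk\sqrt J$. Moreover,
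\[
 JD=\lambda_J+\sum_{j=1}^J\xi_j,\qquad \xi_j=(1-k\chi_j)\Delta_j+r(\pi_j,c_j)-r(B_j,c_j).
\]
Both $\pi_j$ and $\Delta_j$ are determined before $\chi_j$ and $B_j$ are drawn. The $\xi_j$ are therefore martingale differences, and $\|\xi_j\|\le2Gk$ for $k\ge2$. It follows that $\E\|\sum_j\xi_j\|\le2Gk\sqrt J$.
\end{proof}

\begin{lem}\label{lem:minorant}
Let $0\le R<\Gamma(\nu_0)$. There are $a>0$ and a positive even trigonometric polynomial $g$ such that $\ell(\nu)=a-\int g\,d\nu$ satisfies $\ell(\nu_0)>R$ and has the following property for all large $k$. For every $\nu\in\cM$, some $B\in\cB_k$ satisfies
\[
 \cP(B,\nu)\le(1-1/k)P\qquad\text{and}\qquad\cR(B)\ge\ell(\nu).
\]
\end{lem}

\begin{lem}\label{lem:blocks}
Let $g=\sum_{|i|\le d}g_i\zeta^i$ be a nonnegative even trigonometric polynomial, and let $\|z\|^2\le nN$. There is a random variable $\Xi\ge0$ such that
\[
 \frac Ln\sum_{j=1}^J\int g\,d\nu_{\tilde z^{(j)}}\le\int g\,d\nu_z+\Xi,\qquad
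 \E\,\Xi\le N\Big(\frac dL+\frac2k\Big)\sum_i|g_i| .
\]
\end{lem}

Lemmas~\ref{lem:minorant} and~\ref{lem:blocks} are proved in Appendices~\ref{app:minorant} and~\ref{app:blocks}.

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
\textbf{Step 1:} \emph{Error probability.} Consider a block $j$ that carries data. Condition on all random choices made up to this block except $\psi_j$, and also on the value $\psi_j(w)$. The inputs and outputs of the block are then determined, even if the block is heavy or the cutoff occurs. So is the label $(\hat w,\hat t)$ of the decoder's estimate, if it has one. When $\hat w\ne w$, the value $\psi_j(\hat w)$ is still uniform, so the decoder accepts with probability $2^{-h}$. If no block is accepted with $\hat w\ne w$, then $\widehat W$ is a prefix of $W$. The error probability is therefore at most $J2^{-h}$, which proves (i).

\medskip
\textbf{Step 2:} \emph{The cutoff is unlikely.} Let $\mathcal E=\{\|D\|\le n^{-1/8}\}$. By Lemma~\ref{lem:learner}, \eqref{eq:G}, and Markov's inequality, $\Pr(\mathcal E^c)\le n^{-1/8+o(1)}$, uniformly in $z$. On $\mathcal E$, the second coordinate of $D$ gives
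\[
 \frac1J\sum_j\cP(B_j,c_j)\le(1-1/k)P+n^{-1/8}.
\]
By Lemma~\ref{lem:code}(ii) and Minkowski's inequality, the total energy of the blocks without the cutoff is at most
\[
 LJ\Big(\sqrt{k/L}+\sqrt{(1-1/k)P+n^{-1/8}}\Big)^2\le(n-1)P
\]
for large $n$. Hence the cutoff does not occur on $\mathcal E$.

\medskip
\textbf{Step 3:} \emph{Delivered rate.} Fix $\nu_0$ and $0\le R<\Gamma(\nu_0)$, and take $\ell$, $a$, and $g$ from Lemma~\ref{lem:minorant}. Choose $\varepsilon>0$ and $N$ so that
\[
 \cU=\{\nu:\ell(\nu)>R+\varepsilon,\ \nu(\T)<N\}
\]
contains $\nu_0$. Let $\nu_z\in\cU$. All estimates below are uniform in such $z$ and in $W$.

In a block that is not heavy, $\tilde z^{(j)}=z^{(j)}$ and $\|z^{(j)}\|^2\le4^kL<n$. On $\mathcal E$, Lemma~\ref{lem:code}(iii) shows that each such block that carries data is decoded correctly and accepted. By Lemma~\ref{lem:code}(i) and \eqref{eq:G}, $l_j\log2\ge L\cR(B_j)-o(L)$. Let $X$ be the number of blocks that are probes or heavy. Then, on $\mathcal E$,
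\begin{equation}\label{eq:rate1}
 \text{rate}\ \ge\ \frac Ln\sum_{j=1}^J\cR(B_j)-\frac Ln X\log(1+k^2)-o(1).
\end{equation}
At most $nN/(2^kL)$ blocks are heavy. The expectation of the term containing $X$ is therefore at most $(1/k+N2^{-k})\log(1+k^2)$, which tends to zero.

\medskip
\textbf{Step 4:} \emph{Comparison with $\Gamma$.} For large $n$, the degree of $g$ is at most $k$. We may then regard $\ell$ as an affine function on $\mathcal K$ whose Lipschitz constant does not depend on $n$. Lemma~\ref{lem:minorant} gives $\cR(B^*(c))\ge\ell(c)$ for all $c\in\mathcal K$. On $\mathcal E$, we use first the first coordinate of $D$ and then its last $k+1$ coordinates to obtain
\[
 \frac1J\sum_j\cR(B_j)\ \ge\ \frac1J\sum_j\ell(c_j^*)-n^{-1/8}\ \ge\ \frac1J\sum_j\ell(c_j)-O(n^{-1/8}).
\]
Since $LJ/n\to1$, Lemma~\ref{lem:blocks} yields
\begin{equation}\label{eq:rate2}
 \frac Ln\sum_j\cR(B_j)\ \ge\ a-\frac Ln\sum_j\int g\,d\nu_{\tilde z^{(j)}}-o(1)\ \ge\ \ell(\nu_z)-\Xi-o(1),
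\end{equation}
where $\E\,\Xi\to0$. By \eqref{eq:rate1}, \eqref{eq:rate2}, and Markov's inequality, the rate is at least $\ell(\nu_z)-\varepsilon>R$ with probability tending to one. Together with (i), this proves (ii).

\medskip
\textbf{Step 5:} \emph{Converse.} Suppose that some sequence of schemes achieves $R>\Gamma(\nu)$ at $\nu$, with neighborhood $\cU$. By Proposition~\ref{pr:Gamma}, $\nu=S\mu+\sigma$, where $S$ is a Paley--Wiener density and $\Gamma(\nu)=\CFB(P;S)$. Approximate $\sigma$ by a finite sum
\[
 \sigma'=\sum_q\frac{\beta_q}2\big(\delta_{e^{\mathrm i\theta_q}}+\delta_{e^{-\mathrm i\theta_q}}\big),\qquad\beta_q\ge0,
\]
with distinct $\theta_q\in(0,\pi)$, so closely that $S\mu+\sigma'\in\cU$. The sequence $s_t=\sum_q\sqrt{2\beta_q}\cos(\theta_qt)$ satisfies $\nu_s\to\sigma'$. If $Z$ is stationary Gaussian with density $S$, then Lemma~\ref{lem:add} shows that $\nu_{Z+s}\in\cU$ with probability tending to one.

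On the Gaussian channel with noise $Z$, let both terminals add the known sequence $s$ to the outputs and run the scheme. This conveys $\lfloor nR/\log2\rfloor$ uniform bits with vanishing error probability. Fixing the best value of $U$ gives deterministic codes that do the same and still satisfy \eqref{eq:power}. This contradicts $R>\CFB(P;S)$.
\end{proof}

\begin{remark}\label{rem:learning}
The construction draws on several known ideas.
\begin{itemize}
\item \emph{Relation to approachability:} The rule \eqref{eq:game}--\eqref{eq:update} is the response-based algorithm of Bernstein and Shimkin \cite{BS} for Blackwell's approachability problem \cite{Blackwell}, run on randomly sampled blocks. Random training was used for individual channels in \cite{ESSG}.
\item \emph{Relation to constrained learning:} Mannor, Tsitsiklis, and Yu \cite{MTY} showed that under a long-run cost constraint the best reward in hindsight is in general unattainable, and that its lower convex envelope is attainable. Theorem~\ref{thm:convex} says that for Gaussian feedback capacity the two coincide. This is why universality costs nothing in rate.
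\item \emph{Relation to arbitrarily varying channels:} Drawing shared randomness from fed-back outputs is an idea of Ahlswede \cite{Ahlswede}.
\end{itemize}
\end{remark}

\section{Feedback Capacity of the Colored Gaussian Channel with a Jammer}\label{sec:avc}
Consider the channel $y=x+Z+s$, where $Z$ is stationary Gaussian with Paley--Wiener density $S$. A jammer who knows the code and the message, but not $Z$, chooses any $s\in\R^n$ with $\|s\|^2\le n\Lambda$, where $\Lambda>0$. Codes have a fixed rate and satisfy \eqref{eq:power}, and the error probability is maximized over the message and $s$.

Without feedback, this channel was solved by Pereg and Steinberg \cite{PS}. The random-coding capacity is given by double water-filling, and the capacity of deterministic codes is zero when $P\le\Lambda$. Let $C(P;S)$ be the ordinary water-filling capacity, and let $\mathcal J$ be the set of even densities $S_J\ge0$ with $\int S_J\,d\mu\le\Lambda$. The double water-filling value is $C^\circ=\inf_{S_J\in\mathcal J}C(P;S+S_J)$.

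\begin{thm}\label{thm:avc}
For all $P,\Lambda>0$, the feedback capacity of this channel is
\[
 \CFB^\circ=\min_{S_J\in\mathcal J}\CFB(P;S+S_J),
\]
both for deterministic codes and for codes with shared randomness hidden from the jammer. Moreover, $\CFB^\circ>C^\circ$ if and only if $\Lambda<\int(\esssup S-S)\,d\mu$.
\end{thm}
\begin{proof}
The set $\mathcal S=\{S\mu+\sigma:\sigma\in\cM,\ \sigma(\T)\le\Lambda\}$ is compact. By Proposition~\ref{pr:Gamma}, $\Gamma$ attains its minimum on $\mathcal S$, and the singular part of a minimizing $\sigma$ can be discarded. So the minimum defining $\CFB^\circ$ exists and equals $\min_{\mathcal S}\Gamma$.

Let $R<\CFB^\circ$. Cover $\mathcal S$ by finitely many neighborhoods in which the scheme of Theorem~\ref{thm:main} achieves $R$. By compactness, their union contains every spectrum whose first $d$ moments are within $\varepsilon$ of those of some point of $\mathcal S$, for suitable $d$ and $\varepsilon>0$. Since $S\mu+\nu_s\in\mathcal S$, Lemma~\ref{lem:add} shows that $\nu_{Z+s}$ lies in this union with probability tending to one, uniformly in $s$. Thus $R$ is achievable with a randomized encoder.

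To make the encoder deterministic, set $x_1=0$ and let $\Omega$ be the fractional part of $y_1/\delta_n$. Given $Z_2,\ldots,Z_n$, the output $y_1$ is Gaussian with a positive variance that depends only on $n$ and $S$. If $\delta_n$ is small enough, the conditional law of $\Omega$ is within $1/n$ of uniform in total variation, whatever the conditional mean. The scheme uses the first output only through $\Omega$, so its failure probability changes by at most $1/n$.

For the converse, let $S_J$ be a minimizer, and let the jammer draw $s$ from a Gaussian process with density $tS_J$, where $0<t<1$. The jammer's constraint holds with probability tending to one. After fixing the best value of any shared randomness, we see that every achievable rate is at most
\[
 \CFB(P;S+tS_J)\le t\,\CFB^\circ+(1-t)\,\CFB(P;S),
\]
by Theorem~\ref{thm:convex}. Let $t\uparrow1$.

It remains to compare $\CFB^\circ$ with $C^\circ$. Let $N=\int S\,d\mu$. As in \eqref{eq:flat}, both values are at least $\frac12\log(1+P/(N+\Lambda))$. If $\Lambda\ge\int(\esssup S-S)\,d\mu$, then $S_J=N+\Lambda-S$ lies in $\mathcal J$ and makes the noise white, so both values equal this bound.

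Otherwise, the minimizing density $S'=S+S_J$ is not constant. We check the known fact that $\CFB(P;S')>C(P;S')$. If equality held, the water-filling density $S_V$ together with $B=0$ would be a maximizer in Lemma~\ref{lem:known}(ii). The real function $S_V=S_Y-S'$ would then have no Fourier coefficients of negative index, so it would be the constant $P$. By the water-filling condition, $S'$ would be constant as well, a contradiction. Therefore $\CFB^\circ>C(P;S')\ge C^\circ$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
The Gaussian feedback capacity is the exact limit of communication over additive noise that is described only by its empirical spectrum. It is attained with zero error when that spectrum is known (Theorem~\ref{thm:zero}), and by one randomized scheme when nothing is known (Theorem~\ref{thm:main}). The second statement depends on the convexity of the capacity in the noise covariance (Theorem~\ref{thm:convex}).

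We leave three questions open. First, our guarantees are asymptotic, the convergence is slow, and the scheme relies on exact arithmetic and noiseless feedback. The best possible rate loss at length $n$ for a given class of spectra is unknown. Second, for a compact set $\mathcal S$ of spectra, Lemma~\ref{lem:code} gives the zero-error rate $\sup\{\cR(B):\max_{\nu\in\mathcal S}\cP(B,\nu)<P\}$. This rate is optimal for a single spectrum and for the set of all spectra of mass at most $N$, but we do not know whether it is optimal for every convex $\mathcal S$. Third, it would be useful to know the universal rate when the noise can react to the channel inputs after a fixed delay.

\section*{Appendices}
\appendix
\section{Proof of Lemma~\ref{lem:minorant}}\label{app:minorant}
We first separate $(\nu_0,R)$ from the epigraph of $\Gamma$, and then use compactness to reduce to finitely many filters.

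\begin{proof}
Give the space of real conjugation-invariant measures on $\T$ the locally convex topology of convergence of moments. Its continuous linear functionals are the integrals of real even trigonometric polynomials. The cone $\cM$ is closed in this space, by Fej\'er's theorem. Extend $\Gamma$ by $+\infty$ outside $\cM$. By Proposition~\ref{pr:Gamma}, the extension is convex, lower semicontinuous, nonnegative, and not identically infinite. Such a function is the supremum of its continuous affine minorants \cite[Chapter I, Proposition 3.1]{ET}. Hence there are $a_0\in\R$ and a real even trigonometric polynomial $g_0$ such that
\[
 a_0-\int g_0\,d\nu\le\Gamma(\nu)\quad(\nu\in\cM),\qquad a_0-\int g_0\,d\nu_0>R .
\]
For $\sigma\in\cM$ and $t>0$, we have $\Gamma(\mu+t\sigma)\le\Gamma(\mu)<\infty$. Letting $t\to\infty$ shows that $\int g_0\,d\sigma\ge0$, so $g_0\ge0$. Put $g=g_0+\delta$ and $a=a_0-\delta$, where $\delta>0$ is so small that $\ell(\nu_0)>R$. Then $a>0$, and $\ell<\Gamma$ everywhere on $\cM$.

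If $\nu(\T)>a/\delta$, then $\ell(\nu)<0$, and $B=0$ has the required properties. It remains to treat the compact set $\cM_0=\{\nu:\nu(\T)\le a/\delta\}$. By \eqref{eq:Gamma}, the open sets
\[
 \{\nu:\cP(B,\nu)<P-\varepsilon,\ \ell(\nu)<\cR(B)-\varepsilon\},\qquad B\in\cB,\ \varepsilon>0,
\]
cover $\cM_0$. So there are $B^1,\ldots,B^m\in\cB$ and one $\varepsilon>0$ whose sets cover $\cM_0$.

Round the coefficients of $B^i$ to the nearest multiples of $1/k$, and call the result $B^{i,k}$. For large $k$ it belongs to $\cB_k$, and $B^{i,k}\to B^i$ uniformly on the closed disk. Thus $\cP(B^{i,k},\nu)\to\cP(B^i,\nu)$ uniformly on $\cM_0$, and $\liminf_k\cR(B^{i,k})\ge\cR(B^i)$ by Lemma~\ref{lem:lsc}. For all large $k$, every $\nu\in\cM_0$ therefore has an index $i$ with
\[
 \cP(B^{i,k},\nu)\le P-\varepsilon/2\le(1-1/k)P,\qquad\cR(B^{i,k})\ge\ell(\nu).\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:blocks}}\label{app:blocks}
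The random offset controls the effect of cutting the sequence into blocks, and the random threshold controls the effect of truncation.

\begin{proof}
Write $\|g\|_1=\sum_i|g_i|$. For an interval $I\subset\{1,\ldots,n\}$, let
\[
 q(I)=\sum_{t,t'\in I}g_{t-t'}z_tz_{t'}=\int g\,\Big|\sum_{t\in I}z_t\zeta^t\Big|^2d\mu\ge0 .
\]
Cut $\{1,\ldots,n\}$ after every time congruent to $\tau$ modulo $L$. The $J$ blocks are among the resulting pieces, and the other pieces have $q\ge0$. Hence
\begin{equation}\label{eq:cut}
 L\sum_{j=1}^J\int g\,d\nu_{z^{(j)}}\le n\int g\,d\nu_z+n\Xi_1,\qquad
 \Xi_1=\frac1n\sum_{t,t'}{}'\,|g_{t-t'}z_tz_{t'}|,
\end{equation}
where the primed sum runs over the pairs that lie in different pieces. Two times at distance at most $d$ are separated with probability at most $d/L$. By the Cauchy--Schwarz inequality, $\E\,\Xi_1\le(d/L)\|g\|_1N$.

Truncation changes only the heavy blocks. In a heavy block, $\nu_{\tilde z^{(j)}}$ has mass at most $A$, while $\int g\,d\nu_{z^{(j)}}\ge0$. If $n_{\mathrm h}$ is the number of heavy blocks, it follows that
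\begin{equation}\label{eq:trunc}
 \frac Ln\sum_j\int g\,d\nu_{\tilde z^{(j)}}\le\frac Ln\sum_j\int g\,d\nu_{z^{(j)}}+\Xi_2,\qquad
 \Xi_2=\frac Ln\|g\|_1A\,n_{\mathrm h}.
\end{equation}
Condition on $\tau$, and let $e_j=\|z^{(j)}\|^2/L$. Then
\[
 \E[A\,n_{\mathrm h}\mid\tau]=\frac1k\sum_{j=1}^J\sum_{i=k+1}^{2k}2^i\,\mathbf 1\{2^i<e_j\}\le\frac2k\sum_{j=1}^Je_j\le\frac{2nN}{kL}.
\]
Thus $\E\,\Xi_2\le2N\|g\|_1/k$. By \eqref{eq:cut} and \eqref{eq:trunc}, the lemma holds with $\Xi=\Xi_1+\Xi_2$.
\end{proof}

\end{document}
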